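\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\diam}{diam}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pph}{\mathcal{P}}
\newcommand{\bksl}{\setminus}
\newcommand{\bd}{\partial\Gamma}

\begin{document}

\title[Automorphisms acting on the boundary]
{The action of the automorphism group on the boundary of a relatively hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F65, 20F67, 20E08, 20F28, 30L10}

\begin{abstract}
Let $\Gamma$ be any non-elementary relatively hyperbolic group. We show that the automorphisms respecting its peripheral structure act on its boundary ``almost everywhere'' as a convergence group. It follows that their action on the space of geodesic rays from a cusp is almost everywhere wandering. We also answer a question of Bowditch and Sakuma, and find how much an automorphism of a hyperbolic group compresses Hausdorff dimension on the boundary.
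\end{abstract}

\maketitle

\section{Introduction}\label{SA}

Let $\Gamma$ be a non-elementary relatively hyperbolic group with peripheral structure $\pph$, possibly empty. The group $\Aut(\Gamma,\pph)$ acts on the boundary $\bd$. Examples are Nielsen's action of a punctured mapping class group on the circle, and the action of $\Aut(F_n)$ on the Cantor set. The dynamics of a single automorphism has been studied in depth (see, for example, \cite{Co, LL}). Much less is known about the dynamics of the whole group.

Bowditch and Sakuma \cite{BoS} associated to each parabolic point a compact space of geodesic rays, on which a group of outer automorphisms acts. They set up this action for a general pair $(\Gamma,\pph)$. For a once-punctured surface, they proved that it is wandering outside a set of Hausdorff dimension less than $1$. They asked whether this smallness comes from a property which is invariant under quasisymmetry. Their proof cuts simple loops off a ray, and so is special to surfaces.

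In this paper we prove the wandering theorem for every pair $(\Gamma,\pph)$, allowing torsion and arbitrary finitely generated peripheral subgroups (Theorem \ref{B1}), and we answer their question (Corollary \ref{B5}). The reason behind the wandering turns out to be a convergence property of $\Aut(\Gamma,\pph)$ on the whole boundary (Theorems \ref{B2} and \ref{B3}). To our knowledge this is new even for $\Aut(F_n)$. The same method shows that an automorphism of a hyperbolic group carries a fixed set of full measure to a set whose dimension is comparable to the reciprocal of its displacement (Theorem \ref{B6}). This is a quantitative form of the singularity of boundary maps, known for Fuchsian groups from \cite{Ku} (compare \cite{Tu1}).

Everything is deduced from one inequality, Theorem \ref{B7}, whose proof draws on earlier ideas. One is Cooper's bounded cancellation lemma \cite{Co}, with the linear constant of \cite{BeFH}. Another is the ``persistence of long intersections'' of axes in trees, which Genevois and Horbez \cite{GeH} used, together with JSJ decompositions, to prove acylindrical hyperbolicity of automorphism groups. Lemmas \ref{C3}--\ref{C5} are in that spirit. For free groups, related results are the domains of discontinuity in spaces of trees and currents \cite{Gu, KL1}, and the comparison of generic and maximal stretching in \cite{KL2}.

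\section{Actions}\label{SB}

We use the definition of relative hyperbolicity in \cite{Bo}. In particular, the peripheral subgroups are infinite and finitely generated, and $\Gamma$ has a finite generating set, $S$. The group $\Gamma$ acts properly discontinuously by isometries on a proper geodesic $\delta$-hyperbolic space $X$, with $\partial X=\bd$, and $\pph$ is the set of maximal parabolic subgroups. We choose $X$ to contain an invariant, locally finite family of horoballs $B_q$, one for each parabolic point $q$, on whose complement $\Gamma$ acts cocompactly \cite[Section 6]{Bo}. We take the horoballs to be at mutual distance at least $2$, and fix a basepoint $o$ outside them. We call $(\Gamma,\pph)$ \emph{Fuchsian} if $\Gamma$ acts on $\HH^2$ as a lattice, with finite kernel and with $\pph$ as its maximal parabolic subgroups. In that case we take $X=\HH^2$.

Give $\bd$ a visual metric $\rho$, so that $\rho(x,y)$ is comparable to $e^{-\epsilon(x|y)_o}$ for some fixed $\epsilon>0$. The space $\bd$ is perfect, and $\Gamma$ acts on it as a minimal convergence group. The pairs $(g^-,g^+)$ of repelling and attracting points of loxodromic elements are dense in $\bd\times\bd$ (see \cite{Tu2}). Hence $\Gamma$ acts topologically transitively on $\bd\times\bd$.

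Write $G=\Aut(\Gamma,\pph)$ for the group of automorphisms preserving $\pph$. It acts by homeomorphisms on the compact space $\Gamma\cup\bd$, with $\phi(gx)=\phi(g)\phi(x)$ (see \cite[Theorem 9.4]{Bo} and \cite[Section 2]{BoS}). Let $K$ be the kernel of its action on $\bd$. If $\phi\in K$, then each $s^{-1}\phi(s)$ with $s\in S$ lies in a finite normal subgroup of $\Gamma$, namely the kernel of the action of $\Gamma$. So $K$ is finite, and it is trivial if $\Gamma$ has no non-trivial finite normal subgroup.

Suppose that $p$ is a parabolic point. Let $Z$ and $A$ be its stabilisers in $\Gamma$ and in $G$, and let $M$ be the quotient of $A$ by the inner automorphisms coming from $Z$. Then $M$ acts on the compact space
\[ T=(\bd\bksl\{p\})/Z \]
of geodesic rays from the cusp. If there is only one cusp, then $M=\Out(\Gamma,\pph)$. An open set $U\subseteq T$ is \emph{wandering} if $mU\cap U=\emptyset$ for every $m\in M$ outside the image of $K$. The \emph{non-wandering set} is the complement of the union of these sets. When $K$ is trivial, this is the definition used in \cite{BoS}.

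We need a notion of smallness which makes sense in this generality. Given a non-empty open $\Gamma$-invariant set $O\subseteq\bd\times\bd$ and a point $x\in\bd$, put
\[ E(O,x)=\{y\in\bd\mid (x,y)\notin O\}. \]
A subset of $\bd$ is \emph{sparse} if it is contained in some $E(O,x)$. In other words, the geodesics from one point to the points of the set all avoid an open set of geodesics in the quotient. A subset of $T$ is sparse if its preimage is. Here is the first main result.

\begin{thm}\label{B1}
For every $(\Gamma,\pph)$ and every parabolic point, $M$ acts properly discontinuously on an open subset of $T$ with sparse complement. Moreover, the non-wandering set is sparse.
\end{thm}

The next two theorems do not require a cusp. They correspond to the two usual definitions of a convergence group.

\begin{thm}\label{B2}
Every sequence of distinct elements of $G$ has a subsequence, $(\phi_n)_n$, for which there are closed sparse sets $\Lambda^-,\Lambda^+\subseteq\bd$ with the following properties. The maps $\phi_n$ converge locally uniformly on $\bd\bksl\Lambda^-$ to a locally constant map with values in $\Lambda^+$. The maps $\phi_n^{-1}$ do the same, with $\Lambda^-$ and $\Lambda^+$ interchanged.
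\end{thm}

One cannot replace ``sparse'' by ``countable'' here. For the powers of an automorphism which fixes a non-elementary subgroup elementwise, such as a Dehn twist, $\Lambda^\pm$ must contain the limit set of that subgroup.

\begin{thm}\label{B3}
There is a dense open $G$-invariant symmetric set $\Omega$ of pairs of distinct points of $\bd$, such that $G$ acts properly discontinuously on
\[ \{(x,y,z)\mid (x,y),(y,z),(z,x)\in\Omega\}. \]
\end{thm}

For example, the mapping class group of a closed hyperbolic surface has a domain of discontinuity of full measure in the unit tangent bundle, viewed as the space of positive triples modulo $\Gamma$.

To describe the size of sparse sets, write $N(E,r)$ for the $r$-neighbourhood of $E$. Recall that a probability measure $\mu$ is \emph{doubling} if $\mu(N(x,2r))/\mu(N(x,r))$ is bounded. We call a subset $E$ of a compact uniformly perfect metric space \emph{uniformly null} if, for every doubling measure $\mu$, there are $C,\eta>0$ with
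\[ \mu(N(E,r))\le Cr^\eta \quad\text{for all } r>0. \]
Quasisymmetries between such spaces preserve the class of doubling measures, and are H\"older with H\"older inverse \cite{He}. So this property is invariant under quasisymmetry. In an Ahlfors regular space of dimension $Q$, it implies that $E$ has Minkowski dimension, and hence Hausdorff dimension, less than $Q$.

\begin{prop}\label{B4}
Sparse sets are nowhere dense. If $\bd$ is uniformly perfect, they are uniformly null.
\end{prop}

The boundary is uniformly perfect and Ahlfors regular if $\pph$ is empty, or if $\Gamma$ is a lattice acting on $X=\HH^n$. The following answers the question at the end of \cite[Section 2]{BoS}.

\begin{cor}\label{B5}
For a once-punctured hyperbolic surface, the non-wandering set of the mapping class group in the circle $T$ is uniformly null. In particular, its image under every quasisymmetry of $T$ has Hausdorff dimension less than $1$.
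\end{cor}

The remaining statements involve the \emph{displacement} of $\phi\in G$,
\[ \|\phi\|=\inf_{x\in X}\max_{s\in S}d(x,\phi(s)x), \]
which depends only on the outer class of $\phi$.

\begin{thm}\label{B6}
Suppose that $\bd$ is uniformly perfect, and let $\mu$ be a doubling measure on it. There are a Borel set $R\subseteq\bd$ with $\mu(R)=1$, and a constant $C$, such that the Hausdorff dimension satisfies
\[ \dim\phi(R)\le \frac{C}{1+\|\phi\|}\quad\text{for all }\phi\in G. \]
If $\pph$ is empty, then also $\dim\phi(R)\ge 1/(C(1+\|\phi\|))$.
\end{thm}

For an open set $U\subseteq\bd$, let $H(U)\subseteq X$ be the union of the geodesics with both endpoints in $U$. Write $D(U,V)$ for the distance between $H(U)$ and $H(V)$. The key to all the above is that a single pair of open sets is pulled apart by every automorphism.

\begin{thm}\label{B7}
There are non-empty open sets $U,V\subseteq\bd$ and constants $c,C>0$ such that
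\[ D(\phi U,\phi V)\ge c\|\phi\|-C\quad\text{for all }\phi\in G. \]
\end{thm}

The inequality survives shrinking $U$ and $V$. So we may assume that their closures are disjoint, and hence that $U\cup V\neq\bd$, after shrinking once more if necessary.

\section{Stretching}\label{SC}

In this section we prove Theorem \ref{B7}. The letters $c$ and $C$ denote positive constants, which may change from line to line but do not depend on $\phi$.

Write $\ell(g)=\lim d(o,g^no)/n$. We use the following form of Serre's lemma \cite[Theorem 1.4]{BrF}. There is a universal constant $C_0$ such that any finite set $W$ of isometries of a geodesic $\delta$-hyperbolic space satisfies
\begin{equation}\label{serre}
\inf_x\max_{w\in W}d(x,wx)\le\max_{w\in W\cup W^2}\ell(w)+C_0\delta .
\end{equation}
We say that $w\in\Gamma$ is \emph{controlled} if there are non-empty open sets $U_w,V_w$ with $D(\phi U_w,\phi V_w)\ge c\,\ell(\phi(w))-C$ for all $\phi\in G$.

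\begin{lem}\label{C1}
Theorem \ref{B7} holds if $\Gamma$ has a finite generating set $W$ such that every element of $W\cup W^2$ is controlled.
\end{lem}

\begin{proof}
By topological transitivity there are $g_w\in\Gamma$, for $w\in W\cup W^2$, such that the sets $g_wU_w\times g_wV_w$ have a common point. Choose $U\times V$ inside their intersection. Since $D$ is $\Gamma$-invariant, $D(\phi U,\phi V)\ge c\max_w\ell(\phi(w))-C$. Now apply (\ref{serre}) to $\phi(W)$, and write the elements of $S$ as words in $W$.
\end{proof}

\begin{lem}\label{C2}
If $(\Gamma,\pph)$ is Fuchsian, then every element is controlled.
\end{lem}

\begin{proof}
We may assume that $w$ is loxodromic, since otherwise $\ell(\phi(w))=0$. Let $\mathfrak m$ be the Liouville measure on the space of unoriented geodesics. We normalise it so that the geodesics crossing a segment have measure equal to its length.

Put $h=w^2$, which preserves both components of $\bd\bksl\{h^-,h^+\}$. Let $F$ be the set of geodesics which join a half-open arc $[x,hx)$ in one component to any point of the other. Then $F$ is relatively compact, and is a fundamental domain for $\langle h\rangle$ on the set of geodesics crossing the axis of $h$. Its image $\phi F$ is such a domain for $\phi(h)$. Therefore $\mathfrak m(\phi F)=2\ell(\phi(w))$.

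By Baire's theorem, some pair $(a,b)$ has dense orbit in $\bd\times\bd$. Let $U_j$ and $V_j$ be open arcs, with disjoint closures, decreasing to $a$ and $b$. Let $Q_j$ be the open set of geodesics whose endpoints separate $\overline{U_j}$ from $\overline{V_j}$. Every geodesic crosses a translate of $[a,b]$, and so lies in a translate of some $Q_j$. By compactness, $F$ is covered by finitely many translates, say $n$, of a single $Q_j$. Each geodesic of $\phi Q_j$ crosses the common perpendicular of the half-planes $H(\phi U_j)$ and $H(\phi V_j)$. Thus
\[ 2\ell(\phi(w))\le n\,\mathfrak m(\phi Q_j)\le nD(\phi U_j,\phi V_j). \qedhere\]
\end{proof}

In the remaining cases we use a tree. A subgroup is \emph{elementary} if it is finite, virtually cyclic or parabolic. All splittings will be relative to $\pph$, and all actions on trees will be minimal and without inversions. If $\Gamma$ does not split over an elementary subgroup, then $\Out(\Gamma,\pph)$ is finite \cite[Theorem 1.5]{GL1}, and Theorem \ref{B7} is trivial. Otherwise we define a $\Gamma$-tree $Y$ as follows.

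{\bf Case 1.} \emph{$\Gamma$ splits over a finite subgroup.}
Let $k$ be the least order of such a subgroup. By Linnell's accessibility theorem, there is a JSJ tree $Y$ over subgroups of order at most $k$ (see \cite[Section 2.5]{GL1}). Its edge stabilisers all have order exactly $k$, and each vertex stabiliser fixes a point in every other splitting over such subgroups. In particular, every $\phi\in G$ sends vertex stabilisers into vertex stabilisers.

{\bf Case 2.} \emph{$\Gamma$ does not split over a finite subgroup.}
Let $Y$ be the canonical JSJ tree over elementary subgroups (see \cite[Section 3]{GL1} and \cite[Section 9]{GL2}). It depends only on $(\Gamma,\pph)$, so each $\phi\in G$ is realised by an automorphism of $Y$. If $Y$ is a point, then $\Gamma$ is a flexible vertex group. It is then an extension, with finite kernel, of the group of a compact hyperbolic $2$-orbifold, whose boundary subgroups give the peripheral subgroups. So $(\Gamma,\pph)$ is Fuchsian, and Lemmas \ref{C1} and \ref{C2} apply.

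\medskip

We can therefore assume that $Y$ is not a point. It has finitely many orbits of edges, its edge stabilisers are elementary, and every peripheral subgroup fixes a vertex. As $\Gamma$ is non-elementary, it preserves no end and no line of $Y$. Consequently, $Y$ has no isolated ends, every segment lies in the axis of a hyperbolic element, and any finitely many segments have translates lying in a common segment.

Write $\tau(g)$ for translation length in $Y$, and put
\[ \lambda(\phi)=\max_{s\in S\cup S^2}\tau(\phi(s)). \]
By (\ref{serre}) with $\delta=0$, we have $\lambda(\phi)\ge1$, and some vertex is moved at most $3\lambda(\phi)$ by every element of $\phi(S)$.

\begin{lem}\label{C3}
For each $\phi\in G$ there are a number $\beta\le C\lambda(\phi)$ and a map $f:Y\to Y$, sending vertices to vertices, such that $f(gu)=\phi(g)f(u)$ and
\[ f([u,v])\subseteq N([fu,fv],\beta) \]
for all $g\in\Gamma$ and all vertices $u,v$. (We take closed neighbourhoods here.)
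\end{lem}

\begin{proof}
In Case 2, we take $f$ to be an automorphism and $\beta=0$.

In Case 1, let $u_0$ be a vertex moved at most $3\lambda(\phi)$ by $\phi(S)$. Choose representatives $v_i$ for the orbits of vertices. Their stabilisers $\Gamma_i$ are finitely generated, because $\Gamma$ is and the edge groups are finite. Let $f(v_i)$ be the fixed point of $\phi(\Gamma_i)$ nearest to $u_0$. Using a fixed finite generating set of $\Gamma_i$, we get $d(u_0,f(v_i))\le C\lambda(\phi)$. Extend $f$ equivariantly over the vertices, and linearly over the edges. Every edge then has image of length at most $C\lambda(\phi)$.

Subdivide the domain to make $f$ simplicial, and collapse the edges on which it is constant. The collapse sends segments onto segments, and leaves at most $C\lambda(\phi)$ orbits of edges. All edge stabilisers in the domain and the range have order $k$. So two distinct edges with the same image have the same stabiliser, and lie in different orbits.

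If the map is not injective, there are two such edges with a common vertex. Folding them equivariantly gives a tree with one orbit of edges fewer, whose edge stabilisers still have order $k$. Under this fold, the preimage of an edge is one edge or two adjacent edges. So the image of a segment can cross an edge twice only in consecutive steps. It therefore stays within distance $1$ of the segment joining its endpoints.

After at most $C\lambda(\phi)$ folds, the remaining map is injective, and so an isometric embedding. Since folds are $1$-Lipschitz, the errors add up to at most the number of folds.
\end{proof}

Applying the lemma to $\phi$ and $\phi^{-1}$, we see that $h$ is hyperbolic on $Y$ if and only if $\phi(h)$ is. For such an $h$, let $b_h:Y\to\mathbb R$ be the nearest point projection to its axis, parameterised by arc length so that $b_h(hu)=b_h(u)+\tau(h)$. This function is $1$-Lipschitz, and is monotone along segments.

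\begin{lem}\label{C4}
Let $h$ be hyperbolic on $Y$, and let $n$ be a positive integer. If $u,v$ are vertices with $b_h(v)-b_h(u)\ge n\tau(h)$, then
\[ b_{\phi(h)}(fv)-b_{\phi(h)}(fu)\ge n\tau(\phi(h))-2\beta . \]
\end{lem}

\begin{proof}
Write $b=b_{\phi(h)}$, and let $u'$ be the projection of $u$ to the axis of $h$. For $j>0$ we have $u'\in[u,h^ju']$, so
\[ b(fu')\ge\min\{b(fu),\ b(fu')+j\tau(\phi(h))\}-\beta . \]
Taking $j$ large gives $b(fu)\le b(fu')+\beta$. In the same way, $h^nu'\in[h^{-j}u',v]$ gives $b(fv)\ge b(fu')+n\tau(\phi(h))-\beta$.
\end{proof}

We call $w\in\Gamma$ \emph{dominant} if there is $c>0$ with $\tau(\phi(w))\ge c\lambda(\phi)$ for all $\phi\in G$. For such an element, the error $\beta$ is at most a bounded number of periods of $\phi(w)$.

\begin{lem}\label{C5}
There is a finite generating set $W$ of $\Gamma$ such that every element of $W\cup W^2$ is dominant.
\end{lem}

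\begin{proof}
Fix $n$ so that $n\lambda(\phi)-4\beta\ge\lambda(\phi)$ for all $\phi$. Choose a segment $\sigma$, with at least two edges, which contains $n$ periods of the axis of some conjugate of each hyperbolic element of $S\cup S^2$.

We claim that any $w$ whose axis contains $\sigma$ is dominant. Choose an endpoint $u$ of $\sigma$ and $j>0$ with $\sigma\subseteq[u,w^ju]$. Given $\phi$, apply Lemma \ref{C4} to the chosen conjugate of an element realising $\lambda(\phi)$. This gives
\[ d(fu,\phi(w)^jfu)\ge n\lambda(\phi)-2\beta . \]
On the other hand, $u\in[w^{-1}u,wu]$, so $fu$ lies within $\beta$ of the axis of $\phi(w)$. The left side is thus at most $j\tau(\phi(w))+2\beta$. Hence $j\tau(\phi(w))\ge\lambda(\phi)$, which proves the claim.

Let $Y^-$ and $Y^+$ be the half-trees cut off by the first and last edges of $\sigma$, on the sides away from $\sigma$. Let $\Pi$ be the set of elements which map every vertex outside $Y^-$ into $Y^+$. This is a semigroup. Each of its elements is hyperbolic with $\sigma$ in its axis, and so is dominant.

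It remains to see that $\Pi$ generates $\Gamma$, since some finite subset will then do so. Let $g\in\Gamma$. Choose hyperbolic elements $h_1,h_2$, each with its repelling end in $Y^-$ and its attracting end in $Y^+$, such that $g$ does not send the attracting end of $h_2$ to the repelling end of $h_1$. For large $j$, the elements $h_1^j$, $h_2^j$ and $h_1^jgh_2^j$ all belong to $\Pi$. So $g\in\langle\Pi\rangle$.
\end{proof}

We now compare $Y$ with $X$. Fix a vertex $v_0$. Choose equivariantly, for each parabolic point $q$, a vertex $v_q$ fixed by its stabiliser. Define $\pi:X\to Y$ by $\pi(x)=v_q$ for $x\in B_q$. For $x$ outside the horoballs, let $\pi(x)$ be the circumcentre of the finite set of vertices $gv_0$ for which $d(x,go)$ is minimal. The map $\pi$ is equivariant, its values are vertices or midpoints of edges, and it takes finitely many values on each bounded set.

\begin{lem}\label{C6}
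For all $x,y\in X$, we have $d(\pi x,\pi y)\le Cd(x,y)+C$ and $\pi([x,y])\subseteq N([\pi x,\pi y],C)$.
\end{lem}

\begin{proof}
Two points at distance at most $1$ either lie in the same horoball, or both lie a bounded distance from a point $go$. This gives the first inequality.

Let $m\in Y$ be a point at distance $1/4$ from a vertex. There are finitely many orbits of such points, and the stabiliser $\Gamma_m$ is an edge group. Let $X_m$ be the set of $x\in X$ such that $m\in[\pi x,\pi x']$ for some $x'$ with $d(x,x')\le1$. Such an $x$ lies a bounded distance from some $go$. Then $g^{-1}m$ lies in a fixed finite subtree, so $g$ lies in one of finitely many cosets of $\Gamma_m$. Thus $X_m$ lies in a bounded neighbourhood of $\Gamma_mo$.

If $\Gamma_m$ is finite or contains a loxodromic, this orbit is quasiconvex, and its image under $\pi$ is bounded. Otherwise $\Gamma_m$ is parabolic, and the orbit lies in a bounded neighbourhood of a horoball. The horoball is quasiconvex, and $\pi$ is constant on it. In both cases, any geodesic with endpoints in $X_m$ has image in $N(m,C)$. By equivariance, $C$ can be taken independent of $m$.

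Now let $z\in[x,y]$, with $\pi z\notin[\pi x,\pi y]$. Let $m$ be the point at distance $1/4$ from $[\pi x,\pi y]$ in the direction of $\pi z$. It separates $\pi z$ from $\pi x$ and $\pi y$, so both $[x,z]$ and $[z,y]$ meet $X_m$. Hence $d(\pi z,m)\le C$.
\end{proof}

\begin{lem}\label{C7}
There is a constant $C_1$ with the following property. If $h\in\Gamma$ is hyperbolic on $Y$, and $x,y\in X$ satisfy $b_h(\pi y)-b_h(\pi x)\ge\tau(h)+C_1$, then $d(x,y)\ge\ell(h)-2\delta$.
\end{lem}

\begin{proof}
Put $b=b_h\circ\pi$ and $\tau=\tau(h)$. By Lemma \ref{C6}, $b$ is coarsely Lipschitz, and its values along a geodesic lie within a bounded distance of the interval between its values at the endpoints. The constants do not depend on $h$.

Given $C_2$, if $C_1$ is large enough we can find $z\in[x,y]$ with
\[ b(x)+C_2\le b(z)\le b(y)-\tau-C_2 . \]
Then $b(hx)+C_2\le b(hz)\le b(y)-C_2$. For $C_2$ large, this shows that $hz$ is more than $2\delta$ from both $[x,hx]$ and $[y,hy]$. But $hz$ lies on $h[x,y]$, so it is within $2\delta$ of the remaining side, $[x,y]$, of the quadrilateral. Hence $\ell(h)\le d(z,hz)\le d(x,y)+2\delta$.
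\end{proof}

\begin{proof}[Proof of Theorem \ref{B7}]
By Lemmas \ref{C1} and \ref{C5}, it is enough to show that a dominant element $w$ is controlled. Note that $w$ is loxodromic on $X$, since elliptic and parabolic elements fix vertices of $Y$.

Let $n$ be a large integer. If $g\in\Gamma$ is close to $w^+$, then $[o,go]$ passes within a bounded distance of $w^jo$ for some large $j$. By Lemma \ref{C6}, $b_w(gv_0)$ is then large. The same argument applies at $w^-$. So there are open neighbourhoods $\hat U$ of $w^-$ and $\hat V$ of $w^+$ in $\Gamma\cup\bd$ such that
\[ b_w(g'v_0)-b_w(gv_0)\ge n\tau(w)\quad\text{for all } g\in\hat U\cap\Gamma,\ g'\in\hat V\cap\Gamma . \]
Put $U_w=\hat U\cap\bd$ and $V_w=\hat V\cap\bd$.

Let $\phi\in G$. Composing with an inner automorphism does not change $\beta$, $\ell(\phi(w))$ or $D(\phi U_w,\phi V_w)$. So we may assume that $d(fv_0,v_0)\le C$. Write $h=\phi(w)$ and $b=b_h\circ\pi$. For $g,g'$ as above, Lemma \ref{C4} gives
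\[ b(\phi(g')o)-b(\phi(g)o)\ge n\tau(h)-2\beta-C . \]
Since $\phi$ is continuous on $\Gamma\cup\bd$, any $x\in H(\phi U_w)$ lies a bounded distance from a segment $[\phi(g_1)o,\phi(g_2)o]$ with $g_1,g_2\in\hat U$. The corresponding statement holds for $y\in H(\phi V_w)$. By Lemma \ref{C6},
\[ b(y)-b(x)\ge n\tau(h)-2\beta-C, \]
where $C$ depends on neither $n$ nor $\phi$. As $w$ is dominant, $\beta\le C\tau(h)$; also $\tau(h)\ge1$. We can therefore fix $n$, independently of $\phi$, so that the right side is at least $\tau(h)+C_1$. Lemma \ref{C7} now gives $D(\phi U_w,\phi V_w)\ge\ell(\phi(w))-2\delta$.
\end{proof}

\section{Sparse sets}\label{SD}

In this section we prove Proposition \ref{B4} and Theorem \ref{B6}. Let $U,V\subseteq\bd$ be disjoint non-empty open sets. We begin with an observation. For any non-empty open set $I\subseteq\bd$, there is $g\in\Gamma$ with
\begin{equation}\label{inside}
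gV\subseteq g(\bd\bksl U)\subseteq I .
\end{equation}
Indeed, take a high power of a loxodromic with repelling point in $U$ and attracting point in $I$.

Suppose that $\bd$ is uniformly perfect and that $\mu$ is doubling. Then there is $\alpha>0$ such that
\begin{equation}\label{decay}
\mu(N(x,tr))\le Ct^\alpha\mu(N(x,r))
\end{equation}
for all $t\le1$ and bounded $r$ \cite[Chapter 13]{He}. By \cite{KRS}, for some $\theta\in(0,1)$ there is a nested sequence of finite Borel partitions of $\bd$, indexed by $n\ge0$, into \emph{cubes of level $n$}. Each cube $Q$ of level $n$ has a centre $y_Q$ with $N(y_Q,c\theta^n)\subseteq Q\subseteq N(y_Q,C\theta^n)$.

The next lemma says that a typical ray passes between translates of $U$ and $V$ at a definite rate, in spite of its excursions into the cusps.

\begin{lem}\label{D1}
We can assign to each $y\in\bd$ a finite or infinite sequence of cubes $P_1\supseteq P_1'\supseteq P_2\supseteq P_2'\supseteq\cdots$ containing $y$, with $P_i$ of level at least $i-1$, so that the following hold for some $\kappa,\eta>0$.

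{\rm (1)} For each $i$ there is $g_i\in\Gamma$ with $\bd\bksl P_i\subseteq g_iU$ and $P_i'\subseteq g_iV$.

{\rm (2)} Let $k_n(y)$ be the number of cubes $P_i'$ of level at most $n$. Then $k_n$ is constant on each cube of level $n$, and $\mu\{k_n<\kappa n\}\le Ce^{-\eta n}$.
\end{lem}

\begin{proof}
Write $y(t)$ for a geodesic ray from $o$ to $y$, and define $t_n$ by $e^{-\epsilon t_n}=\theta^n$. Call a cube $Q$ of level $n$ \emph{thick} if $y_Q(t_n)$ is within $r_0$ of $\Gamma o$. We choose $r_0$ so large that, if $Q$ is not thick, then $y(t)$ lies in a horoball for all $y\in Q$ and $t\in[t_{n-1},t_{n+1}]$. Cubes of level $0$ are thick.

{\bf Step 1.} \emph{There is $m\ge1$ such that every thick cube $Q$ of level $n$ contains a cube $Q'$ of level $n+m$, with $\bd\bksl Q\subseteq gU$ and $Q'\subseteq gV$ for some $g\in\Gamma$.}

Choose $h\in\Gamma$ with $d(ho,y_Q(t_n))\le r_0$. If $(y|y_Q)_{ho}$ is large, then $(y|y_Q)_o\ge t_n+(y|y_Q)_{ho}-C$. So $h^{-1}Q$ contains a ball of a fixed radius. By (\ref{inside}) and compactness, this ball contains $g'(\bd\bksl U)$ for some $g'$ in a fixed finite subset of $\Gamma$. The set $g'V$ contains a ball of another fixed radius. Since $h^{-1}$ is $C\theta^{-n}$-Lipschitz, $hg'V$ contains a ball of radius $c\theta^n$, and hence a cube of level $n+m$. Put $g=hg'$.

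{\bf Step 2.} \emph{Let $Q$ be thick of level $n$, and let $j\ge m$. The points of $Q$ which lie in no thick cube of any level from $n+m$ to $n+j$ form a set of measure at most $C\theta^{\alpha j/2}\mu(Q)$.}

We may assume that $j$ is large. For such a point $y$, the ray stays in a single horoball $B_q$ from time $t_{n+m}$ to time $t_{n+j}$. This horoball is a bounded distance from $ho$, so there are boundedly many possibilities for $q$. Up to a bounded error, the Busemann function towards $q$ takes the value $\min\{t,\,2(y|q)_o-t\}$ at $y(t)$. The point $y(t_n)$ is a bounded distance from the boundary of $B_q$, while $y(t_{n+j})\in B_q$. Comparing the two values, we get $(y|q)_o\ge(t_n+t_{n+j})/2-C$. Thus $y\in N(q,C\theta^{n+j/2})$. The estimate follows from (\ref{decay}) and the doubling property.

{\bf Step 3.}
Put $n_0=0$. Let $n_{i+1}(y)$ be the first level, at least $n_i(y)+m$, at which the cube containing $y$ is thick. Let $Q_i(y)$ be the cube of level $n_i(y)$ containing $y$. Call $i$ a \emph{success} if $y\in Q_i(y)'$. We list the pairs $Q_i(y)\supseteq Q_i(y)'$ at the successes to get the required sequence. Then (1) holds, and $k_n$ is constant on cubes of level $n$.

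Regard $\mu$ as a probability, and condition on $Q_i$. By Step 2, the increment $n_{i+1}-n_i$ has a uniformly exponential tail. So there are $a>0$ and $C'$ such that $e^{an_k}$ has mean at most $(C')^k$. By doubling, a success has conditional probability bounded below, and whether it occurs is determined by $Q_{i+1}$. So, if $s_k$ is the number of successes before $k$, then $e^{-s_k}$ has mean at most $e^{-a'k}$ for some $a'>0$. Take $k=\lfloor\kappa'n\rfloor$ with $\kappa'$ small. By Markov's inequality, both $n_k\le n$ and $s_k\ge a'k/2$ hold outside a set of measure $Ce^{-\eta n}$. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{B4}]
It is enough to consider the closed set $E=E(O,x)$. Choose disjoint non-empty open sets with $U\times V\subseteq O$. Let $I$ be a non-empty open set not containing $x$, and take $g$ as in (\ref{inside}). Then $x\in gU$, so $gV$ is an open subset of $I$ which misses $E$. Thus $E$ is nowhere dense.

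Now assume that $\bd$ is uniformly perfect, and let $\mu$ be doubling. Let $Q$ be a cube of level $n$ which contains a point $y\in E$, and on which $k=k_n\ge\kappa n>0$. Since $y\in P_k'\subseteq g_kV$, we have $x\notin g_kU$, and so $x\in P_k$. Hence $Q\subseteq N(x,C\theta^{\kappa n})$. By (\ref{decay}) and Lemma \ref{D1}(2), the total measure of all the cubes of level $n$ which meet $E$ decays exponentially in $n$. By doubling, $\mu(N(E,\theta^n))$ is at most a constant multiple of this total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B6}]
Apply Lemma \ref{D1} to the sets $U,V$ of Theorem \ref{B7}. Let $R$ be the set of $y$ with $k_n(y)\ge\kappa n$ for all large $n$. Then $\mu(R)=1$ by the Borel--Cantelli lemma. Put $r=D(\phi U,\phi V)$. Since $\bd$ has finite dimension, we may assume, for the upper bound, that $r$ is larger than any given constant.

Fix $y\in R$ and $x\ne y$, so that $x\notin P_i$ for large $i$. For $z\ne x,y$, let $s(z)$ be the parameter of a projection of $\phi z$ to a geodesic from $\phi x$ to $\phi y$. Suppose that $z\notin P_i$ and $z'\in P_i'$, with $i$ large. Then $[\phi x,\phi z]\subseteq H(\phi g_iU)$ and $[\phi z',\phi y]\subseteq H(\phi g_iV)$, so these two geodesics are at least $r$ apart. Hence
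\begin{equation}\label{gain}
s(z')\ge s(z)+r-C .
\end{equation}
Choose $z_i\in g_i(\bd\bksl(U\cup V))\subseteq P_i\bksl P_i'$. By (\ref{gain}), $s(z_{i+1})\ge s(z_{i-1})+r-C$. Summing, and using (\ref{gain}) once more, we find that $(\phi z'|\phi y)_o\ge ir/3$ for all $z'\in P_i'$, once $i$ is large in terms of $y$ and $\phi$.

It follows that, for all large $n$, the cube of level $n$ containing $y$ has image of diameter at most $e^{-crn}$. There are at most $Ce^{Cn}$ cubes of level $n$. So $\phi(R)$ is a countable union of sets of dimension at most $C/r$. Theorem \ref{B7} now gives the upper bound.

Suppose that $\pph$ is empty. Inner automorphisms are bilipschitz on $\bd$, so we may assume that $d(o,\phi(g)o)\le L\,d(o,go)+L$ for all $g\in\Gamma$, where $L=C(1+\|\phi\|)$. As $\phi$ is a quasi-isometry, the stability of quasigeodesics gives $(\phi x|\phi y)_o\le L(x|y)_o+C_\phi$. Thus $\phi^{-1}$ is H\"older with exponent $1/L$, and $\dim\phi(R)\ge(\dim R)/L$. Finally, $\dim R\ge\alpha$ by (\ref{decay}).
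\end{proof}

\section{Wandering}\label{SE}

We say that a pair of open sets $U,V\subseteq\bd$ is \emph{filling} if, for each $r>0$, only finitely many $\phi\in G$ satisfy both $\diam\phi U\ge r$ and $\diam\phi V\ge r$.

\begin{lem}\label{E1}
The pair $U,V$ given by Theorem \ref{B7} is filling.
\end{lem}

\begin{proof}
If both diameters are at least $r$, then $H(\phi U)$ and $H(\phi V)$ pass within a bounded distance of $o$. By Theorem \ref{B7}, $\|\phi\|$ is bounded. So some $x\in X$ is moved a bounded distance by $\phi(S)$. This point cannot lie deep in a horoball, for then $\phi(S)$ would preserve that horoball and $\Gamma$ would be elementary. So $x$ is a bounded distance from $\Gamma o$. By proper discontinuity, $\phi$ lies in one of finitely many outer classes.

In one outer class, the boundary maps have the form $g\psi$, with $\psi$ fixed and $g\in\Gamma$. Any sequence of distinct elements of $\Gamma$ has a subsequence converging to a constant, uniformly on compact sets avoiding one point. That point misses the closure of $\psi U$ or of $\psi V$. So only finitely many $g$ can occur.
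\end{proof}

Let $\Omega$ be the union of the sets $U\times V$ over all filling pairs. It is open, symmetric and $G$-invariant. It is non-empty by Lemma \ref{E1}, and so dense by topological transitivity. It misses the diagonal, since the powers of a loxodromic with repelling point in $U\cap V$ would shrink neither $U$ nor $V$.

\begin{proof}[Proof of Theorem \ref{B2}]
Fix a countable base of $\bd$. Pass to a subsequence so that, for every basic open set $I$, the closures of $\phi_nI$ and of $\phi_n^{-1}I$ converge in the Hausdorff metric. Let $\Lambda^-$ be the complement of the union of those $I$ for which $\diam\phi_nI\to0$. Define $\Lambda^+$ in the same way from $\phi_n^{-1}$. By the definition of $\Omega$,
\begin{equation}\label{nopair}
(\Lambda^-\times\Lambda^-)\cap\Omega=\emptyset=(\Lambda^+\times\Lambda^+)\cap\Omega .
\end{equation}
The set $\Lambda^-$ is not empty. Otherwise $\bd=\phi_n(\bd)$ would be covered by a fixed number of arbitrarily small sets, and so be finite. For $x\in\Lambda^-$, (\ref{nopair}) gives $\Lambda^-\subseteq E(\Omega,x)$. So $\Lambda^-$ is sparse, and likewise $\Lambda^+$.

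Each point outside $\Lambda^-$ has a neighbourhood $I$ on which $\phi_n$ converges uniformly to a constant, $y$. For any neighbourhood $J$ of $y$, we have $\phi_n^{-1}J\supseteq I$ for large $n$. Hence $y\in\Lambda^+$. The statement for the inverses is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B3}]
Suppose not. Then there are distinct $\phi_n\in G$ and triples $\xi_n\to\xi$ with $\phi_n\xi_n\to\xi'$, where $\xi$ and $\xi'$ belong to the given set. Pass to a subsequence as above. By (\ref{nopair}), at least two points of $\xi$ lie outside $\Lambda^-$. The corresponding two points of $\xi'$ then lie in $\Lambda^+$, which contradicts (\ref{nopair}).
\end{proof}

Now let $p$ be a parabolic point, and put $F=\{y\mid(p,y)\in\Omega\}$. This is an open $A$-invariant subset of $\bd\bksl\{p\}$ with sparse complement.

\begin{lem}\label{E2}
The group $A$ acts properly discontinuously on $F$.
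\end{lem}

\begin{proof}
Suppose that $\phi_n\in A$ are distinct, and that $y_n\to y$ and $\phi_ny_n\to y'$, with all these points in $F$. Pass to a subsequence as in the proof of Theorem \ref{B2}.

We claim that $p\in\Lambda^-$. Let $I$ be an open neighbourhood of $p$. Since $Z$ acts properly discontinuously on $\bd\bksl\{p\}$, there is a finite set $Z_0\subseteq Z$ such that $zy_n\in I$ for all $n$ and all $z\in Z\bksl Z_0$. Fix a finite set $Z_1\subseteq Z$ with more elements than $Z_0$. As $\phi_n$ restricts to an automorphism of $Z$, there is $z_n\in Z_1$ with $\phi_n^{-1}(z_n)\notin Z_0$. Then $\phi_nI$ contains both $p$ and $z_n\phi_ny_n$. The latter points accumulate only on $Z_1y'$, which does not contain $p$. So $\diam\phi_nI$ does not tend to $0$, as claimed.

By symmetry, $p\in\Lambda^+$. Since $(p,y)\in\Omega$, (\ref{nopair}) shows that $y\notin\Lambda^-$, and so $y'\in\Lambda^+$. This contradicts (\ref{nopair}), because $(p,y')\in\Omega$.
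\end{proof}

It remains to remove the finite stabilisers.

\begin{lem}\label{E3}
There is a non-empty open $G$-invariant set $O\subseteq\Omega$ such that any element of finite order in $G$ which fixes a pair in $O$ belongs to $K$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{B1}]
By Lemma \ref{E2}, $M$ acts properly discontinuously on $F/Z$, whose complement in $T$ is sparse.

Let $O$ be as in Lemma \ref{E3}, and suppose that $(p,y)\in O$. The stabiliser of $y$ in $A$ is finite by Lemma \ref{E2}, and so equals $K$. By proper discontinuity, $y$ has an open neighbourhood $I$ with $\phi I\cap I=\emptyset$ for all $\phi\in A\bksl K$. The image of $I$ in $T$ is wandering. Hence the preimage of the non-wandering set is contained in $E(O,p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B5}]
Let $\nu$ be a doubling measure on $T$. Lift it to a closed fundamental arc for $Z$ in $\bd\bksl\{p\}$. Copy it to the complementary arc of the circle $\bd$ by a bilipschitz map fixing both endpoints. After normalising, we get a doubling measure on $\bd$. The projection to $T$ is locally bilipschitz, so Theorem \ref{B1} and Proposition \ref{B4} give the required estimate for $\nu$.
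\end{proof}

\begin{proof}[Proof of Lemma \ref{E3}]
We first show that any $\phi\in G$ which fixes a non-empty open set pointwise belongs to $K$. Inside this set, choose an open set $I$ and a loxodromic $g$ with $g^+\in I$ and $gI\subseteq I$. For $x\in I$ and $n\ge0$, we have $\phi(g^n)x=\phi(g^nx)=g^nx$. So the elements $g^{-n}\phi(g^n)$ fix $I$ pointwise. Only finitely many elements of $\Gamma$ do so. Hence two of these coincide, which gives $\phi(g^j)=g^j$ for some $j>0$. Thus $\phi$ commutes with $g^j$ on $\bd$, and fixes every point of the dense set $\bigcup_{n\ge0}g^{-jn}I$. So $\phi\in K$.

Now let $U,V$ be a filling pair of non-empty sets. Choose non-empty open sets $U',V'$, and $r>0$ less than $\diam U$ and $\diam V$, such that $N(U',r)\subseteq U$ and $N(V',r)\subseteq V$. Suppose that $\phi$ has finite order and fixes a pair in $U'\times V'$. If $\diam\phi U<r$, then $\phi U$ is a proper subset of $U$, which is impossible for a map of finite order. So $\diam\phi U\ge r$, and similarly $\diam\phi V\ge r$.

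There are therefore only finitely many such $\phi$. By the first paragraph, those outside $K$ have closed, nowhere dense, fixed sets. Choose a non-empty open set $U''\subseteq U'$ which misses these fixed sets, and let $O$ be the union of the $G$-translates of $U''\times V'$. Since $K$ is normal in $G$, this set has the required property.
\end{proof}

\end{document}
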